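\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\cj}{{\mathfrak{j}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The range of the quantum Koszul formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, quantum Levi-Civita connection, codifferential, central extension, braiding, quantum spacetime}
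\subjclass[2020]{Primary 58B32, 81R50, 83C65}

\begin{abstract}
Majid's quantum Koszul formula builds a metric and a bimodule connection $(\nabla,\sigma)$ from a codifferential $\delta$ and a degree $-2$ product $\perp$. Majid and Williams found, for a class of such data on a two-dimensional quantum spacetime, that $\nabla$ is quantum Levi-Civita exactly when $\delta^2$ is a bimodule map. We treat quadratic exterior algebras of any dimension. Fix a quantum symmetric metric and a connection compatible with the wedge product. Under a finiteness condition that holds for all Noetherian domains, we prove the equivalence of the following: $\nabla$ is quantum Levi-Civita and given by the Koszul formula; $\nabla$ is quantum Levi-Civita and $\sigma$ fixes $\ker\wedge$; $\wedge\sigma=-\wedge$ and $\nabla$ comes from a $\delta$ whose left and right interior products agree and whose square is a bimodule map. Examples show that quantum symmetry, wedge compatibility and the two side conditions in the last statement are all needed. We also determine when the Majid--Williams criterion survives for nonsymmetric $\perp$ in higher dimensions, and we complete, with two corrections, the Levi-Civita analysis of their two models.
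\end{abstract}
\maketitle

\section{Introduction}

In quantum Riemannian geometry \cite{BM} one starts with an algebra $A$, an exterior algebra $\Omega$ over it and a metric $g\in\Omega^1\tens_A\Omega^1$. One then looks for a bimodule connection $(\nabla,\sigma)$, in the sense of \cite{DVM,Mou}, which is torsion free and metric compatible. The equations for such a quantum Levi-Civita connection (QLC) are nonlinear, so a closed formula is valuable. Majid \cite{Ma:rec} proposed the \emph{quantum Koszul formula}
\begin{equation}\label{kos}
2\nabla_\omega\eta=L_\delta(\omega,\eta)+\omega\perp\extd\eta+\extd\omega\perp\eta+\extd(\omega\perp\eta),\qquad\omega\in\Omega^1,\ \eta\in\Omega,
\end{equation}
where $L_\delta(\omega,\eta)=\delta(\omega\eta)-(\delta\omega)\eta+\omega\delta\eta$. Here $\delta$ plays the role of the codifferential and $\perp$ that of the interior product. He showed that (\ref{kos}) yields a bimodule connection, attached to a central extension of $\Omega$, and that it gives the Levi-Civita connection for graded-commutative data of classical type.

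Majid and Williams \cite{MW} tested the proposal on the bicrossproduct spacetime $[r,t]=\lambda r$. For its $\alpha$-calculus they found, within an explicit class of data and for generic $\perp$, that $\nabla$ is a QLC if and only if $\delta^2$ is a bimodule map \cite[Prop.~3.2, Thm~3.3]{MW}. For its standard calculus they reached a QLC only for a metric with antisymmetric classical limit. They suggested that the formula should succeed on spacetimes near enough to classical, in a sense still to be found, and that central extensions were unlikely to produce the QLC of \cite{BegMa}. They also proposed finite groups and the $q$-sphere as further tests.

This paper identifies the relevant sense of `near to classical' and proves a general form of their criterion. Let $\Omega$ be quadratic, let $g$ be quantum symmetric and let $\nabla$ be compatible with the wedge product, so that it extends to forms of all degrees. Our main result, Theorem~\ref{main}, is that the following are equivalent:
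\begin{enumerate}
\item[(i)] $\nabla$ is a QLC and is given by (\ref{kos}) for some $(\delta,\perp)$;
\item[(ii)] $\nabla$ is a QLC and $\sigma=\id$ on $\ker\wedge$;
\item[(iii)] $\wedge\sigma=-\wedge$, and $\nabla$ is given by (\ref{kos}) for a $\delta$ whose left and right interior products agree and for which $\delta^2$ is a bimodule map.
\end{enumerate}
There is no restriction on the dimension, and no basis, symmetry group or classical limit is assumed. The step (i)$\Rightarrow$(ii) uses a finiteness condition, which holds for instance if $A$ is a Noetherian domain or is finite-dimensional. That step, in Section~\ref{secobs}, applies to every metric and every regular cleft central extension. For inner calculi it leads to an exact description of the range of the formula with no assumption of symmetry or wedge compatibility. The link with $\delta^2$ is an identity proved in Section~\ref{secdelta}, and Section~\ref{secmain} constructs $(\delta,\perp)$ in all degrees.

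The last two technical sections return to quantum spacetime. Section~\ref{secalpha} allows nonsymmetric $\perp$, as \cite{MW} does, on any calculus with a central Grassmann basis. The criterion of \cite{MW} then holds exactly when the antisymmetric part of $\perp$ solves a first order equation. This equation is automatic in their model, and it says that the antisymmetric part is parallel in dimensions up to 4, but not in dimension 5. We also remove the restrictions on the data from \cite[Thm~3.3(3)]{MW}. Section~\ref{secbeta} proves that no regular cleft central extension gives the QLC of \cite{BegMa}. The general theory exposes two computational slips in \cite{MW}, whose arXiv numbering we follow; see Example~\ref{unbal} and the end of Section~\ref{secbeta}.

Other Koszul formulae, which start from the metric, are known for centred bimodules \cite{BGL} and for algebras with triangular Hopf symmetry \cite{Asc,Web}. There an involutive braiding is part of the setting, whereas here it is a conclusion. The reflection in $\ker\wedge$ also appears in the existence theory of Mesland and Rennie \cite{MR}, who observe that it often, but not always, equals $\sigma$. Different sufficient conditions for $\sigma$ to obey the braid relation are given in \cite{CDOR}. Our codifferential is the divergence, as it is classically \cite{Kos,Ma:rec} and in \cite[Lem.~3.4]{MW}.

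\section{Preliminaries}

We work over a field of characteristic not 2, and over $\C$ in examples. An exterior algebra over a unital algebra $A$ is a differential graded algebra $\Omega$ generated by $\Omega^0=A$ and $\extd A$. Tensor products of forms are over $A$. We write
\[ V=\Omega^1,\qquad R=\ker(\wedge:V\tens V\to\Omega^2),\]
and call $\Omega$ \emph{quadratic} if it is the tensor algebra of $V$ modulo the ideal generated by $R$.

A \emph{metric} is a bimodule map $\ev=(\ ,\ ):V\tens V\to A$ together with $g=g^1\tens g^2$ (summed) such that $(\omega,g^1)g^2=\omega=g^1(g^2,\omega)$. It is \emph{quantum symmetric} if $g\in R$. A metric makes $V$ finitely generated projective on each side, and tensors are determined by their contractions on either side. In particular the pairing
\[ \langle\xi\tens\omega,\eta\tens\zeta\rangle=(\xi(\omega,\eta),\zeta)\]
on $V\tens V$ is perfect, as is the analogous nested pairing on $V^{\tens3}$. A subscript $k$ on $\ev$ or $\sigma$ means that the map acts on tensor factors $k,k+1$.

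A \emph{bimodule connection} is a linear map $\nabla:V\to V\tens V$ with
\[ \nabla(a\eta)=a\nabla\eta+\extd a\tens\eta,\qquad\nabla(\eta a)=(\nabla\eta)a+\sigma(\eta\tens\extd a)\]
for a bimodule map $\sigma$. We put $\nabla_\omega\eta=\ev_1(\omega\tens\nabla\eta)$ and extend $\nabla$ to tensor powers by $\nabla(\omega\tens X)=\nabla\omega\tens X+\sigma_1(\omega\tens\nabla X)$. The torsion is $T=\extd-\wedge\nabla$ and the cotorsion is $(\extd\tens\id-\id\wedge\nabla)g$. A \emph{QLC} has $T=0$ and $\nabla g=0$. Comparing $T(\eta a)$ with $T(\eta)a$ shows that $T=0$ implies $\wedge\sigma=-\wedge$. We call $\nabla$ \emph{wedge compatible} if $(\id\tens\wedge)\nabla R=0$, that is, if it descends to $\Omega^2$.

\subsection{The dual connection}

The following is a convenient form of the usual duality of connections, cf.\ \cite{BM}.

\begin{lemma}\label{dual}
For a bimodule connection there are unique maps $\nabla^*:V\to V\tens V$ and $\sigma^*:V\tens V\to V\tens V$ with
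\begin{equation}\label{dualdef}
\extd(\omega,\eta)=\ev_2(\nabla\omega\tens\eta)+\ev_1(\omega\tens\nabla^*\eta),\qquad\ev_1\sigma^*_2=\ev_2\sigma_1 .
\end{equation}
They obey $\nabla^*(\eta a)=(\nabla^*\eta)a+\eta\tens\extd a$ and $\nabla^*(a\eta)=a\nabla^*\eta+\sigma^*(\extd a\tens\eta)$. The cotorsion is $(\extd+\wedge\nabla^*)g^1\tens g^2$, and
\[ \nabla g=(\nabla-\sigma\nabla^*)g^1\tens g^2 .\]
Hence $\nabla g=0$ if and only if $\nabla=\sigma\nabla^*$, and in that case $\sigma\sigma^*=\id$.
\end{lemma}
\begin{proof}
The expression $\extd(\omega,\eta)-\ev_2(\nabla\omega\tens\eta)$ is left $A$-linear in $\omega$, so
\[ \nabla^*\eta=g^1\tens\big(\extd(g^2,\eta)-\ev_2(\nabla g^2\tens\eta)\big)\]
is the unique solution. The bimodule map $\sigma^*$ is obtained in the same way. The Leibniz rules follow by putting $\eta a$ and $a\eta$ in (\ref{dualdef}). Fix a representative of $g$ as a finite sum. Applying the first rule to $\eta=g^1(g^2,\eta)$ and comparing with the last display shows that $\nabla^*g^1\tens g^2+g^1\tens\nabla g^2$ has zero contraction with every $\eta$ on the right. It therefore vanishes, which gives both formulae. Finally, $\nabla=\sigma\nabla^*$ evaluated on $a\eta$ gives $\sigma\sigma^*=\id$.
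\end{proof}

\subsection{Koszul pairs}

A \emph{Koszul pair} $(\delta,\perp)$ consists of a bilinear product $\perp$ of degree $-2$ on $\Omega$ and a linear map $\delta$ of degree $-1$, subject to the following. The product vanishes if either argument is in $A$ and obeys the 4-term relation
\begin{equation}\label{four}
(-1)^{|\eta|}(\omega\eta)\perp\zeta+(\omega\perp\eta)\zeta=\omega\perp(\eta\zeta)+(-1)^{|\omega|+|\eta|}\omega(\eta\perp\zeta),
\end{equation}
which makes it a bimodule map on $\Omega\tens\Omega$. The map $\delta$ obeys
\[ \delta(a\omega)=a\delta\omega+\extd a\perp\omega,\qquad\delta(\omega a)=(\delta\omega)a+\omega\perp_R\extd a\]
for some bimodule map $\perp_R:\Omega\tens V\to\Omega$. Set $\cj_\omega(\zeta)=\frac12(\omega\perp\zeta+\omega\perp_R\zeta)$. The metric of the pair is $(\omega,\zeta)=\cj_\omega(\zeta)$ on 1-forms, and we always assume that it is invertible.

We use the following result of \cite[Prop.~3.6, Thm~3.12]{Ma:rec}, recalled in \cite[\S2]{MW}. With $\nabla_\omega$ given by (\ref{kos}), the map $\nabla\eta=g^1\tens\nabla_{g^2}\eta$ is a bimodule connection, and
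\begin{equation}\label{sigj}
\ev_1\sigma_2(\omega\tens\eta\tens\zeta)=\cj_{\omega\eta}(\zeta)+\omega(\eta,\zeta),\qquad\omega,\eta,\zeta\in V.
\end{equation}
We then say that $\nabla$ is a \emph{Koszul connection} for this metric. More generally, each regular cleft central extension of $\Omega$ with invertible metric has a bimodule connection obeying (\ref{sigj}) for some bimodule map $\cj$. This is all that we need about such extensions.

\section{The braiding of a Koszul connection}\label{secobs}

The term $\cj_{\omega\eta}$ in (\ref{sigj}) depends only on the wedge product. Every Koszul connection therefore obeys
\begin{equation}\label{cleft}
\ev_1\sigma_2=\ev_2\quad\text{on }R\tens V.
\end{equation}
To exploit this we use the following condition, where $R^\circ=\{Y:\langle R,Y\rangle=0\}$.
\begin{enumerate}
\item[(F)] Either $A$ is a unital subring of a matrix ring over a division ring, or $R\cap R^\circ=0$.
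\end{enumerate}
The first alternative covers finite-dimensional algebras and subalgebras of Noetherian domains, whatever the calculus and the metric.

\begin{theorem}\label{obs}
Let $\nabla$ be a QLC for any metric on any exterior algebra.
\begin{enumerate}
\item If $\sigma|_R=\id$ then
\begin{equation}\label{refl}
\sigma^2=\id,\qquad R=\ker(\id-\sigma),\qquad\ev_1\sigma_2=\ev_2\sigma_1,
\end{equation}
and in particular (\ref{cleft}) holds.
\item If (F) and (\ref{cleft}) hold then $\sigma|_R=\id$.
\end{enumerate}
Thus under (F), a QLC coming from a Koszul pair, or from any regular cleft central extension, obeys (\ref{refl}).
\end{theorem}
\begin{proof}
We have $\im(1+\sigma)\subseteq R$ because $T=0$, and $\sigma\sigma^*=1$ by Lemma~\ref{dual}.

(1) Here $(1-\sigma)(1+\sigma)=0$. A fixed element lies in $\im(1+\sigma)\subseteq R$. Finally $\sigma^*=\sigma^{-1}=\sigma$, which is the third identity.

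(2) Let $E$ be the ring of bimodule endomorphisms of $V\tens V$. It has the antiautomorphism defined by $\langle x^\dagger X,Y\rangle=\langle X,xY\rangle$. For $X\in R$, (\ref{dualdef}) and (\ref{cleft}) give
\[ \langle X,\sigma^*Y\rangle=(\ev\tens\ev)\sigma_2(X\tens Y)=\langle X,Y\rangle .\]
So $\im(1-\sigma^*)\subseteq R^\circ$, and $\sigma^{*\dagger}$ is the identity on $R$.

Suppose that $R\cap R^\circ=0$. Since $\wedge=\wedge\sigma\sigma^*=-\wedge\sigma^*$, the map $\sigma^*$ preserves $R$. Thus $(1-\sigma^*)R\subseteq R\cap R^\circ=0$, and $\sigma=\sigma\sigma^*=1$ on $R$.

Suppose instead that $A\subseteq M_N(\mathbb D)$ for a division ring $\mathbb D$. As $V\tens V$ is finitely generated projective, $E$ acts faithfully on the finite-dimensional $\mathbb D$-space $V\tens V\tens\mathbb D^N$. We take ranks, kernels and images there. In particular $\sigma^*=\sigma^{-1}$. Put $x_0=\sigma$ and $x_{n+1}=(x_n^{-1})^\dagger$. Then $x_1$ fixes $R$, so $(1-x_1)(1+x_0)=0$. Repeatedly applying $\dagger$ and multiplying on each side by a unit gives
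\[ (1-x_{n+1})(1+x_n)=0\quad(n\text{ even}),\qquad(1+x_n)(1-x_{n+1})=0\quad(n\text{ odd}).\]
In both cases $\rk(1+x_n)\le\dim\ker(1-x_{n+1})\le\rk(1+x_{n+1})$. The ranks are bounded, so for some even $n$ the inclusions
\[ \im(1+x_n)\subseteq\ker(1-x_{n+1})\subseteq\im(1+x_{n+1})\]
are equalities. The second equality gives $x_{n+1}^2=1$, hence $x_n^2=1$. Then $x_n$ fixes $\im(1+x_n)=\im(1+x_{n+1})$, so $(1-x_n)(1+x_{n+1})=0$. Since $x_{k+2}=x_k^{\dagger\dagger}$ and $\dagger\dagger$ is a ring automorphism, we obtain $(1-\sigma)(1+x_1)=0$. On $R$ this reads $2(1-\sigma)=0$.
\end{proof}

The theorem also constrains the metric. If $\sigma|_R=\id$, define $i:\Omega^2\to V\tens V$ and two contractions by
\begin{equation}\label{idef}
\sigma=\id-i\wedge,\qquad\omega\perp_0\Phi=\ev_1(\omega\tens i\Phi),\qquad\Phi\perp_0\omega=-\ev_2(i\Phi\tens\omega).
\end{equation}
The last identity in (\ref{refl}) is then equivalent to
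\begin{equation}\label{four1}
(\omega\eta)\perp_0\zeta+\omega\perp_0(\eta\zeta)=(\omega,\eta)\zeta-\omega(\eta,\zeta),\qquad\omega,\eta,\zeta\in V.
\end{equation}
So the metric itself, and not only $\perp$, must solve the 4-term relation on 1-forms.

\begin{example}
The Levi-Civita connection of the standard Podle\'s sphere has $\sigma^2\ne\id$ for $0<q<1$; see \cite[\S1]{MR} and the work cited there. The coordinate algebra lies in the Noetherian domain $\C_q[SU_2]$, so (F) holds. This connection therefore comes from no regular cleft central extension.
\end{example}

Now let $\Omega$ be inner, meaning that $\extd=[\theta,\ \}$ in all degrees for some $\theta\in V$. As in \cite{Ma:gra}, each bimodule connection is
\[ \nabla=\nabla^\theta+\gamma,\qquad\nabla^\theta\eta=\theta\tens\eta-\sigma(\eta\tens\theta),\]
for a bimodule map $\gamma$, because $\nabla^\theta$ obeys the same Leibniz rules as $\nabla$. Substitution in (\ref{dualdef}) shows that the dual of $\nabla^\theta$ is $\eta\mapsto\sigma^*(\theta\tens\eta)-\eta\tens\theta$. Hence $\nabla^\theta$ is a QLC whenever (\ref{refl}) holds. We write $\gamma_\omega\eta=\ev_1(\omega\tens\gamma\eta)$.

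\begin{proposition}\label{inner}
On an inner exterior algebra with any metric, $\nabla^\theta+\gamma$ is a Koszul connection if and only if (\ref{cleft}) holds and there is a bimodule map $B:V\to A$ with
\begin{equation}\label{gam}
\sum2\gamma_\omega\eta=\sum\big(\omega B(\eta)-B(\omega)\eta\big)\qquad\text{for all }\sum\omega\tens\eta\in R.
\end{equation}
\end{proposition}
\begin{proof}
For any Koszul pair, the Leibniz rules of $\delta$ say that
\begin{equation}\label{innerdelta}
\delta\omega=\theta\perp\omega-\omega\perp_R\theta+B\omega
\end{equation}
for a bimodule map $B$. Insert this and $\extd=[\theta,\ \}$ into (\ref{kos}) with $\omega,\eta\in V$. By (\ref{four}) for $(\theta,\omega,\eta)$, $(\omega,\theta,\eta)$ and $(\omega,\eta,\theta)$, the terms containing $\perp$ sum to
\[ (\omega\perp\theta)\eta-(\omega\eta)\perp\theta-\omega(\eta\perp\theta).\]
The terms containing $\perp_R$ give the same expression with $\perp_R$. By (\ref{sigj}) the total is $2\nabla^\theta_\omega\eta+L_B(\omega,\eta)$. Thus $2\gamma_\omega\eta=L_B(\omega,\eta)$, which on $R$ is (\ref{gam}).

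Conversely, (\ref{cleft}) lets us define $\cj$ on $\Omega^2\tens V$ by (\ref{sigj}), and (\ref{gam}) lets us extend $B$ to $\Omega^2$ so that $L_B(\omega,\eta)=2\gamma_\omega\eta$. Take $\cj=\ev$ on $V\tens V$ and set $\cj$ and $B$ to zero above degree 2. Then $\perp=0$, $\perp_R=2\cj$ and (\ref{innerdelta}) give the required pair.
\end{proof}

\section{Tensoriality of $\delta^2$}\label{secdelta}

We call a Koszul pair \emph{balanced} if $\perp_R=\perp$ on $V\tens V$ and on $\Omega^2\tens V$. The Riemannian codifferential has this property. For a balanced pair $\perp=(\ ,\ )$ on 1-forms, and (\ref{sigj}) with (\ref{four}) gives
\begin{equation}\label{balsig}
\ev_1\sigma_2(\omega\tens\eta\tens\zeta)=(\omega\eta)\perp\zeta+\omega(\eta,\zeta)=(\omega,\eta)\zeta-\omega\perp(\eta\zeta).
\end{equation}
The last expression shows that $\sigma|_R=\id$ and that $\perp=\perp_0$ on $V\tens\Omega^2$. The middle one shows that $\ev_1\sigma_2=\ev_2\sigma_1$ if and only if $\perp=\perp_0$ on $\Omega^2\tens V$, that is, if and only if
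\begin{equation}\label{anti}
(\xi,\Phi\perp\eta)+(\xi\perp\Phi,\eta)=0,\qquad\xi,\eta\in V,\ \Phi\in\Omega^2.
\end{equation}
As noted in \cite[Lem.~2.2]{Ma:rec}, (\ref{anti}) holds if $\delta^2$ is a bimodule map on $\Omega^2$. Indeed, $\delta(\extd a\perp\Phi)+(\extd a,\delta\Phi)=\delta^2(a\Phi)-a\delta^2\Phi$ then vanishes, and replacing $\Phi$ by $\Phi a'$ gives (\ref{anti}) for $\xi=\extd a$, $\eta=\extd a'$.

Assume (\ref{anti}). Both $\langle\sigma X,Y\rangle$ and $\langle X,\sigma Y\rangle$ equal $(\ev\tens\ev)\sigma_2(X\tens Y)$, so $\sigma$ is self-adjoint. Hence $\{\wedge X,\wedge Y\}=\langle X,(1-\sigma)Y\rangle$ is a well-defined pairing on $\Omega^2$, and
\[ \{\xi\omega,\Phi\}=(\xi,\omega\perp\Phi),\qquad\{\Phi,\omega\eta\}=-(\Phi\perp\omega,\eta).\]
Define
\begin{align*}
E_L(\xi,\Phi)&=\delta(\xi\perp\Phi)+(\xi,\delta\Phi)-\{\extd\xi,\Phi\},\\
E_R(\Phi,\eta)&=\delta(\Phi\perp\eta)+(\delta\Phi,\eta)-\{\Phi,\extd\eta\}.
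\end{align*}
By the Leibniz rules $E_L$ is left $A$-linear in $\xi$ and $E_R$ is right $A$-linear in $\eta$. Moreover
\[ E_L(\extd a,\Phi)=\delta^2(a\Phi)-a\delta^2\Phi,\qquad E_R(\Phi,\extd a)=\delta^2(\Phi a)-(\delta^2\Phi)a.\]
So $\delta^2$ is a bimodule map on $\Omega^2$ exactly when $E_L=E_R=0$.

\begin{theorem}\label{identity}
For a balanced Koszul pair obeying (\ref{anti}), on any exterior algebra,
\[ E_L(\xi,\omega\eta)+E_R(\xi\omega,\eta)=2\big\langle\xi\tens\omega,\ (\nabla-\nabla^*-i\extd)\eta\big\rangle,\qquad\xi,\omega,\eta\in V.\]
\end{theorem}
\begin{proof}
By (\ref{four}), the first terms of $E_L$ and $E_R$ sum to
\[ \delta\big((\xi,\omega)\eta-\xi(\omega,\eta)\big)=(\xi,\omega)\delta\eta+(\extd(\xi,\omega),\eta)-(\delta\xi)(\omega,\eta)-(\xi,\extd(\omega,\eta)).\]
The second terms sum to
\[ (\xi,L_\delta(\omega,\eta))+(L_\delta(\xi,\omega),\eta)-(\xi,\omega)\delta\eta+(\delta\xi)(\omega,\eta),\]
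and the third terms to $(\extd\xi\perp\omega,\eta)-(\xi,\omega\perp\extd\eta)$. Add these and eliminate both $L_\delta$ by (\ref{kos}). The terms $(\xi,\extd\omega\perp\eta)$ and $(\xi\perp\extd\omega,\eta)$ cancel by (\ref{anti}), leaving
\[ 2\big[(\xi,\nabla_\omega\eta)+(\nabla_\xi\omega,\eta)-(\xi,\extd(\omega,\eta))-(\xi,\omega\perp\extd\eta)\big].\]
The outer terms in the bracket are $\langle\xi\tens\omega,(\nabla-i\extd)\eta\rangle$. The inner two are $-\langle\xi\tens\omega,\nabla^*\eta\rangle$ by (\ref{dualdef}).
\end{proof}

\begin{corollary}\label{weak}
Let $(\delta,\perp)$ be balanced with $\delta^2$ a bimodule map on $\Omega^2$. If $\wedge\sigma=-\wedge$, then (\ref{refl}) holds, the cotorsion is $-T(g^1)\tens g^2$, and
\begin{equation}\label{nablag}
\nabla g=-iT(g^1)\tens g^2.
\end{equation}
With no assumption on $\sigma$, the connection is torsion free if and only if it is cotorsion free, and if and only if it is a QLC.
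\end{corollary}
\begin{proof}
We have $\sigma|_R=\id$ and $\sigma^*=\sigma$, and the theorem gives $\nabla^*=\nabla-i\extd$. If $\wedge\sigma=-\wedge$, then $\wedge i=2$ and $\sigma i=-i$, and (\ref{refl}) follows. Thus $\extd+\wedge\nabla^*=-T$ and $\nabla-\sigma\nabla^*=i\wedge\nabla-i\extd=-iT$. Now use Lemma~\ref{dual}. For the last claim, each of the conditions $T=0$ and $\extd+\wedge\nabla^*=0$ forces $\wedge\sigma=-\wedge$, the latter by evaluation on $a\eta$.
\end{proof}

\section{Levi-Civita connections from the Koszul formula}\label{secmain}

We first show that the conditions found so far produce an action of the symmetric groups.

\begin{lemma}\label{braid}
Let $\nabla$ be wedge compatible and obey (\ref{refl}). Then $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. If also $\nabla g=0$, then each map $F=\sigma_k$ or $F=\ev_k$ between tensor powers of $V$ is parallel, meaning $\nabla F=(\id\tens F)\nabla$, where $\nabla=\extd$ on $A$.
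\end{lemma}
\begin{proof}
On $V\tens V$ we have $\nabla(Xa)=(\nabla X)a+\sigma_1\sigma_2(X\tens\extd a)$. Wedge compatibility therefore gives $(1-\sigma_2)\sigma_1\sigma_2(1+\sigma_1)=0$. Since $\sigma$ is self-adjoint, $\sigma_1$ and $\sigma_2$ are adjoint to each other for the nested pairing on $V^{\tens3}$. Taking adjoints gives $(1+\sigma_2)\sigma_1\sigma_2(1-\sigma_1)=0$. The difference of the two equations is twice the braid relation.

If $\nabla g=0$ then $\nabla^*=\sigma\nabla$, and (\ref{dualdef}) says that $\ev$ is parallel. A parallel bimodule map intertwines the generalised braidings, by the right Leibniz rule. It therefore stays parallel when tensored on either side with an identity map. So all $\ev_k$, and hence $\langle\ ,\ \rangle$, are parallel.

Let $\Lambda=\ker(1+\sigma)$, so that $V\tens V=R\oplus\Lambda$ and $\langle\Lambda,R\rangle=0$. For $X\in\Lambda$ and $Y\in R$,
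\[ 0=\extd\langle X,Y\rangle=(\id\tens\langle\ ,\ \rangle)\big(\nabla X\tens Y+\sigma_1\sigma_2(X\tens\nabla Y)\big).\]
The second summand lies in $V\tens\Lambda\tens R$ by the braid relation, so it contributes nothing. As $Y\in\im(1+\sigma)$ is arbitrary, $(1+\sigma_2)\nabla X=0$. Thus $\nabla$ preserves both eigenspaces of $\sigma$, and $\sigma$ is parallel.
\end{proof}

Suppose that a bimodule map $\sigma$ obeys (\ref{refl}) and the braid relation. The $\sigma_k$ then define an action of $S_N$ on $V^{\tens N}$, with $\wedge w=\sgn(w)\wedge$. For positions $p\ne q$, choose $w\in S_N$ carrying $p,q$ to $1,2$ and set
\[ C_{pq}=\sgn(w)\wedge\ev_1w:\ V^{\tens N}\to\Omega^{N-2}.\]
Two choices of $w$ differ by a permutation of the last $N-2$ positions, so $C_{pq}$ does not depend on the choice. It follows that
\begin{equation}\label{equiv}
C_{pq}\,u=\sgn(u)\,C_{u^{-1}p,\,u^{-1}q},\qquad u\in S_N.
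\end{equation}
For $X\in V^{\tens m}$ we also have
\begin{equation}\label{local}
C_{pq}(X\tens Y)=\begin{cases}(C_{pq}X)(\wedge Y)&p,q\le m,\\(\wedge X)\,C_{p-m,q-m}Y&p,q>m.\end{cases}
\end{equation}
The first case is immediate. The second follows from $\ev_1\sigma_2\sigma_1=\ev_2$, which moves a contracted pair past one factor by an even permutation. The next lemma is a braided version of the classical formula for $\perp$ in \cite{Ma:rec}.

\begin{lemma}\label{perp}
If $\Omega$ is quadratic and $\sigma$ obeys (\ref{refl}) and the braid relation, then
\[ (\wedge X)\perp(\wedge Y)=(-1)^{m-1}\sum_{p\le m<q}C_{pq}(X\tens Y),\qquad X\in V^{\tens m},\ Y\in V^{\tens n},\]
defines a solution of (\ref{four}) that extends $(\ ,\ )$ and $\perp_0$.
\end{lemma}
\begin{proof}
By (\ref{equiv}) the sum is alternating under $S_m\times S_n$. It descends to forms because $\Omega^m=V^{\tens m}/\sum_k\im(1+\sigma_k)$. Represent $\omega,\eta,\zeta$ by tensors $X,Y,Z$. Let $C_{XY}$ be the sum of $C_{pq}(X\tens Y\tens Z)$ over positions $p$ in $X$ and $q$ in $Y$, and define $C_{XZ}$, $C_{YZ}$ likewise. By (\ref{local}), each side of (\ref{four}) is $(-1)^{|\omega|-1}(C_{XY}+C_{XZ}+C_{YZ})$. On $V^{\tens3}$ we have $C_{12}=\ev_1$, $C_{13}=-\ev_1\sigma_2$ and $C_{23}=\ev_2$, which recovers $\perp_0$.
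\end{proof}

\begin{theorem}\label{main}
Let $\Omega$ be a quadratic exterior algebra with a quantum symmetric metric, and assume (F). For a wedge compatible bimodule connection $\nabla$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\nabla$ is a QLC and a Koszul connection for this metric.
\item[(ii)] $\nabla$ is a QLC and $\sigma=\id$ on $\ker\wedge$.
\item[(iii)] $\wedge\sigma=-\wedge$, and the metric and $\nabla$ come from a balanced Koszul pair with $\delta^2$ a bimodule map on $\Omega^2$.
\end{enumerate}
When these hold, one may take $\perp$ from Lemma~\ref{perp} and $\delta=\perp\circ\nabla$. For this pair $\perp_R=\perp$, the map $\delta^2$ is a bimodule map, and (\ref{kos}) gives $\nabla$, all in every degree. Condition (F) is used only for (i)$\Rightarrow$(ii).
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{obs}.

(iii)$\Rightarrow$(i). By Corollary~\ref{weak} we have (\ref{refl}) and (\ref{nablag}), so $\sigma_1\nabla g=-\nabla g$. Since $g\in R$ and $\nabla$ is wedge compatible, $\sigma_2\nabla g=\nabla g$. The braid relation of Lemma~\ref{braid} now gives $\nabla g=-\nabla g$. Hence $\nabla g=0$ and $iT=0$. Applying $\wedge$ gives $2T=0$.

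(ii)$\Rightarrow$(iii). Theorem~\ref{obs}(1) and Lemmas~\ref{braid} and~\ref{perp} apply. So $\nabla$ descends to every $\Omega^n$, and $\perp$ is parallel. Induction on the degree, using $T=0$ and $\wedge\sigma=-\wedge$, gives $\extd=\wedge\nabla$ on $\Omega$. Since $\ev X=\langle X,g\rangle$ and $\sigma g=g$, we have $\ev\sigma=\ev$ and hence $C_{qp}=-C_{pq}$. Put $\delta=\perp\circ\nabla$.

(a) \emph{Leibniz rules.} Clearly $\delta(a\eta)=a\delta\eta+\extd a\perp\eta$. The generalised braiding $\sigma_\Omega:\Omega^n\tens V\to V\tens\Omega^n$ is induced by the cycle $w=\sigma_1\cdots\sigma_n$, and
\[ \sum_{q>1}C_{1q}w=(-1)^n\sum_{p\le n}C_{n+1,p}=(-1)^{n-1}\sum_{p\le n}C_{p,n+1}.\]
Thus $\perp\sigma_\Omega=\perp$, which gives $\delta(\eta a)=(\delta\eta)a+\eta\perp\extd a$.

(b) \emph{The Koszul formula.} Let $\omega\in V$ and let $\eta$ be represented by a tensor $Y$. Write $\nabla(\omega\tens Y)=P+Q$, where $P=\nabla\omega\tens Y$ and $\omega\tens\nabla Y=\sigma_1Q$. For $p=1,2$ put $C_{p\bullet}=\sum_{q>2}C_{pq}$. By (\ref{equiv}) and (\ref{local}),
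\begin{align*}
\delta(\omega\eta)&=(C_{12}+C_{1\bullet})(P+Q),&\omega\perp\extd\eta&=(C_{12}-C_{2\bullet})Q,\\
-(\delta\omega)\eta&=-C_{12}P,&\extd\omega\perp\eta&=-(C_{1\bullet}+C_{2\bullet})P,\\
\omega\delta\eta&=-C_{1\bullet}Q,&\extd(\omega\perp\eta)&=C_{2\bullet}(P+Q).
\end{align*}
The last entry uses that $\perp$ is parallel. The six terms sum to $2C_{12}Q=2\nabla_\omega\eta$, which is (\ref{kos}).

(c) \emph{Tensoriality.} Let $K(\omega\tens\xi\tens Y)=\omega\perp(\xi\perp\wedge Y)$. Moving contracted pairs to the front as in (\ref{local}) gives
\[ K=\sum_{p,q>2,\ p\ne q}\sgn(w_{pq})\wedge(\ev\tens\ev\tens\id)w_{pq},\]
where $w_{pq}$ carries positions $2,q,1,p$ to $1,2,3,4$. Exchanging the two contracted pairs is an even permutation and leaves $\ev\tens\ev$ unchanged. Relabelling $p\leftrightarrow q$ then gives $K\sigma_1=-K$. With the notation of (b) for $\omega=\extd a$,
\[ \delta^2(a\eta)-a\delta^2\eta=\delta(\extd a\perp\eta)+\extd a\perp\delta\eta=K(P+Q)+K\sigma_1Q=KP.\]
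But $\nabla\extd a\in R$ because $T=0$. Hence $\sigma_1P=P$ and $KP=0$.

For the right action use $\nabla'=\sigma_\Omega^{-1}\nabla$, for which $\delta=\perp\circ\nabla'$ by (a). Let $\tau$ be $\sigma$ on the last two factors of $\Omega\tens V\tens V$, and let $K'(\eta\tens\xi\tens\omega)=(\eta\perp\xi)\perp\omega$. The same exchange of pairs gives $K'\tau=-K'$. Since $\perp$ is parallel,
\begin{align*}
\delta^2(\eta a)-(\delta^2\eta)a&=\delta(\eta\perp\extd a)+\delta\eta\perp\extd a\\
&=K'(\eta\tens\nabla'\extd a)+K'(\tau+1)(\nabla'\eta\tens\extd a).
\end{align*}
Both terms vanish, the first because $\nabla'\extd a\in R$.
\end{proof}

For a given pair there is a small ambiguity to allow for. Call $\iota$ a \emph{tensorial derivation} if it is a graded derivation of $\Omega$ of degree $-1$, and hence a bimodule map. Replacing $\delta$ by $\delta-\iota$ changes neither $\perp$, $\perp_R$ nor (\ref{kos}).

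\begin{corollary}
In the setting of Theorem~\ref{main}, let the metric and $\nabla$ come from a balanced pair $(\delta,\perp)$, and let $\wedge\sigma=-\wedge$. Then $\nabla$ is a QLC if and only if $(\delta-\iota)^2$ is a bimodule map on $\Omega^2$ for some tensorial derivation $\iota$. If $\Omega^3=0$, it is a QLC if and only if $\delta^2$ itself is a bimodule map.
\end{corollary}
\begin{proof}
Sufficiency is (iii)$\Rightarrow$(i). Let $\nabla$ be a QLC. By (\ref{balsig}) it obeys (ii), hence (\ref{refl}), so $\perp=\perp_0$ in total degree 3. If $\delta_0$ is the codifferential constructed in the theorem, then $\iota=\delta-\delta_0$ is a bimodule map on $V$ and $\Omega^2$. By (\ref{kos}), $L_\iota=0$ on 1-forms. Since $\Omega$ is quadratic, $\iota$ extends from these degrees to a tensorial derivation.

For the last claim, $\nabla-\nabla^*=(1-\sigma)\nabla=i\extd$, so Theorem~\ref{identity} gives $E_L(\xi,\omega\eta)=-E_R(\xi\omega,\eta)$. This defines a map on $V^{\tens3}$ that kills $V\tens R$ and $R\tens V$. It factors through $\Omega^3$, so it vanishes if $\Omega^3=0$.
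\end{proof}

We now test the hypotheses. Quantum symmetry is needed for (ii)$\Rightarrow$(i). Indeed, the flat connection on the classical plane preserves the symplectic form, while on a graded-commutative calculus $\omega\perp_R\eta=\eta\perp\omega$, so the metric of every Koszul pair is symmetric. The need for a balanced pair in (iii) is shown in Example~\ref{unbal}.

In the next three examples $A=M_N(\C)$, and $\Omega$ is generated by 1-forms $e_j$ that commute with $A$ and obey constant quadratic relations. We put $\theta=\sum\theta_je_j$ and $\extd a=[\theta,a]$, where $1$ and the $\theta_j\in A$ are linearly independent. Then $\extd A$ generates $V$, since otherwise a nonzero linear combination of the $\theta_j$ would be central.

\begin{example}[$\wedge\sigma=-\wedge$ is needed in (iii)]
Take $e_1,e_2$ with only the relations $e_j^2=0$. Let $\theta_1={\rm diag}(1,2,3)=\theta_2^{-1}$. Then $\theta^2=e_1e_2+e_2e_1$ is central, so $\extd=[\theta,\ \}$ squares to zero. The deformation $e_j^2=\hbar$ keeps the basis of alternating words. Write its product as $\omega\eta+(-1)^{|\omega|-1}\hbar\,\omega\perp\eta+O(\hbar^2)$. Associativity at first order is (\ref{four}).

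The pair with $\delta\omega=\theta\perp\omega-\omega\perp\theta$ is balanced. It has the quantum symmetric metric $(e_j,e_k)=\delta_{jk}$, with $\sigma(e_j\tens e_k)=\delta_{jk}e_j\tens e_j$ and $\nabla=\nabla^\theta$. This connection is wedge compatible because $\sigma_1\sigma_2(R\tens V)\subseteq V\tens R$. Also (\ref{anti}) holds, so $\delta^2\Phi=\{\theta^2,\Phi\}-\{\Phi,\theta^2\}=0$ on $\Omega^2$. But $\wedge\sigma\ne-\wedge$, so $\nabla$ has torsion.
\end{example}

\begin{example}[Wedge compatibility is needed for (iii)$\Rightarrow$(i)]
Take $e_1,e_2,e_3$ with $e_j^2=0$, $e_1e_2=-e_2e_1$ and $e_3$ commuting with $e_1,e_2$. Let $\theta_1,\theta_2$ be two Pauli matrices and $\theta_3=-[\theta_1,\theta_2]$, so that $\theta^2=-\theta_3e_1e_2$. Let $\extd_0$ be the graded derivation that kills $A,e_1,e_2$ and sends $e_3$ to $e_1e_2$. Then $\extd_0\theta+\theta^2=0$, so $\extd=[\theta,\ \}+\extd_0$ squares to zero.

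Let $(e_j,e_k)=\delta_{jk}$. Let $\sigma$ flip basis elements, with a minus sign when exactly one of them is $e_3$. Take $\perp$ from Lemma~\ref{perp} and $\delta\omega=\theta\perp\omega-\omega\perp\theta+B\omega$, where $B(e_1e_2)=-e_3$ and $B$ kills the other basis monomials. This pair is balanced. As $\{e_1e_2,e_1e_2\}=-1$, on $\Omega^2$ we have
\[ \delta^2\Phi=\{\theta^2,\Phi\}-\{\Phi,\theta^2\}+(\theta,B\Phi)-(B\Phi,\theta)=0.\]
The metric is quantum symmetric and $\wedge\sigma=-\wedge$. However, the calculation in Proposition~\ref{inner} gives $2\nabla_\omega\eta=2\nabla^\theta_\omega\eta+B(\omega\eta)+\omega\perp\extd_0\eta+\extd_0\omega\perp\eta$. Hence $\nabla e_1=\nabla^\theta e_1+\frac12(e_2\tens e_3+e_3\tens e_2)$ and $T(e_1)=-e_2e_3\neq0$.
\end{example}

\begin{example}[Wedge compatibility is needed for (ii)$\Rightarrow$(i)]
Take commuting $e_1,\dots,e_6$ with no further relations, and let the $\theta_j\in M_8(\C)$ be Dirac matrices. Then $\theta^2=\sum e_j^2$ is central, and we set $\extd=[\theta,\ \}$. The symplectic pairing with $(e_j,e_{j+3})=1=-(e_{j+3},e_j)$ for $j\le3$ is a quantum symmetric metric. Minus the flip obeys (\ref{refl}), so $\nabla^\theta$ is a QLC. Put
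\[ \gamma\eta=\sum_{j,k,l\le3}\eps_{jkl}\,e_j\tens e_k(e_l,\eta),\qquad W=\sum_{j,k,l\le3}\eps_{jkl}\,e_j\tens e_k\tens e_l.\]
Then $\wedge\gamma=0$, $\gamma g^1\tens g^2=W$ and $\sigma_1(g^1\tens\gamma g^2)=-W$. So $\nabla^\theta+\gamma$ is a QLC with $\sigma|_R=\id$. But $\gamma_{e_4}e_5-\gamma_{e_5}e_4=2e_3$ is not in the span of $e_4,e_5$. Thus (\ref{gam}) fails, and this QLC is not a Koszul connection.
\end{example}

\section{Central bases and the $\alpha$-calculus}\label{secalpha}

Let $\Omega$ be the Grassmann algebra over $A$ on a basis $e_1,\dots,e_n$ of central 1-forms, and let $Z$ be the centre of $A$. Write $\extd a=\sum(\del_ka)e_k$. The $\del_k$ are derivations, so they preserve $Z$. Differentiating $[a,e_k]=0$ shows that each $\extd e_k$ is central.

A symmetric metric is a symmetric invertible matrix $s$ over $Z$. A connection has $\sigma$ equal to the flip on the basis exactly when its coefficients lie in $Z$. For such connections the QLC equations are the classical linear ones, now over $Z$. They have a unique solution $D$, cf.\ \cite{BGL}. It is wedge compatible, so Theorem~\ref{main} shows that it is always a Koszul connection.

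The data in \cite{MW} need not be balanced, since $\perp$ is allowed to be nonsymmetric. To cover this, let $b=s+\pi$ be invertible, with $\pi$ antisymmetric over $Z$. Let $\perp$ be given by Lemma~\ref{perp} for the pairing $b$ and the flip. Define
\[ s(J\omega,\eta)=\pi(\omega,\eta),\qquad H(\xi,\omega,\eta)=(D_\xi\pi)(\omega,\eta),\]
and let $J\cdot H$ be the sum of the three terms obtained by applying $J$ to one argument of $H$.

\begin{theorem}\label{central}
Let $(\delta,\perp)$ be a Koszul pair with this $\perp$ and with all $\delta e_j$ and $\delta(e_je_k)$ central. Its metric is $s$, and any two of the following imply the third:
\begin{enumerate}
\item $\delta^2$ is a bimodule map on $\Omega^2$;
\item $\nabla$ is a QLC;
\item $H$ is totally antisymmetric and $J\cdot H=H$.
\end{enumerate}
For $n\le4$, condition (3) is equivalent to $D\pi=0$.
\end{theorem}
\begin{proof}
For central forms $\Phi$ of degree at most 2, $\delta\Phi$ is central, so $\Phi\perp_R\extd a=\extd a\perp\Phi$. Hence the metric is $s$. The coefficients of $\nabla$ are central, so (2) means $\nabla=D$. Since $\delta^2(e_je_k)$ is central, (1) is equivalent to left linearity.

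Take $\omega,\eta\in V$ central. Put $\omega^\pm=(1\pm J)\omega$ and $X_\omega a=b(\extd a,\omega)=s(\omega^-,\extd a)$. From $\extd a\perp(\omega\eta)=(X_\omega a)\eta-(X_\eta a)\omega$ we get
\[ \delta^2(a\omega\eta)-a\delta^2(\omega\eta)=b(\xi,L_\delta(\omega,\eta))-[X_\omega,X_\eta]a,\qquad\xi=\extd a.\]
As $D\extd a$ is symmetric,
\[ [X_\omega,X_\eta]a=b(\xi,D_{\omega^-}\eta-D_{\eta^-}\omega)+H(\omega^-,\xi,\eta)-H(\eta^-,\xi,\omega).\]
Write $D=\sum e_k\tens D_k$ and put $\extd=\wedge D$ in (\ref{kos}). This gives
\[ L_\delta(\omega,\eta)=2\nabla_\omega\eta-D_{\omega^+}\eta-D_{\eta^-}\omega-\sum_ke_k(D_k\pi)(\omega,\eta).\]
Combining the three equations,
\begin{gather*}
\delta^2(a\omega\eta)-a\delta^2(\omega\eta)=2b(\xi,\nabla_\omega\eta-D_\omega\eta)+G(\xi,\omega,\eta),\\
G(\xi,\omega,\eta)=-2H(\xi,\omega,\eta)+H(\xi^-,\omega,\eta)+H(\omega^-,\eta,\xi)+H(\eta^-,\xi,\omega).
\end{gather*}
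The right side is left $A$-linear in $\xi$ and $b$ is invertible. So any two of (1), (2) and $G=0$ imply the third. The cyclic sum in $G$ is totally antisymmetric, so $G=0$ forces $H$ to be totally antisymmetric. In that case $G=H-J\cdot H$. Thus $G=0$ is (3).

Assume (3), and note that $J$ is traceless. If $n\le2$ then $H=0$ by antisymmetry. If $n=3$ then $H=J\cdot H=({\rm tr}\,J)H=0$. If $n=4$, write $H=\det(v,\cdot,\cdot,\cdot)$. Then $J\cdot H=-\det(Jv,\cdot,\cdot,\cdot)$, so $(1+J)v=0$. Invertibility of $b$ gives $v=0$. Conversely $H=0$ implies (3).
\end{proof}

The central values $\delta(e_je_k)$ can be chosen freely, so either one of (1) and (2) can always be arranged. Their equivalence for a given $\perp$ therefore holds exactly when (3) does.

\begin{example}
The $n$-dimensional $\alpha$-calculus \cite{MaTao} has nonzero relations
\[ [x^j,t]=\lambda x^j,\qquad[t,\extd x^j]=-\lambda\extd x^j,\qquad[t,\extd t]=\lambda\alpha\extd t,\qquad1\le j<n.\]
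Put $r=x^1$ and adjoin $r^{-1}$ and $r^{\pm\alpha}$. Then $e_1=r^{-1}\extd r$, $e_2=r^\alpha\extd t$ and $e_{j+1}=\extd(x^j/r)$ for $j\ge2$ form a central Grassmann basis. So in every dimension the Koszul formula gives a QLC for every symmetric metric.

For $n=2$ and $\lambda\ne0$, the tensor $\pi$ is a constant multiple of $\eps_{jk}$. It is parallel because each $D_k$ acts on the basis by a traceless matrix. This explains why the antisymmetric part of $\perp$ causes no difficulty in \cite{MW}. For $n\ge3$ and $\alpha\ne0$, let $s$ be the identity matrix and let $\pi(e_1,e_3)=1$ be the only independent nonzero entry of $\pi$. Then $D_{e_2}e_2=-\alpha e_1$ and $De_3=0$, so $H(e_2,e_2,e_3)=\alpha$. Hence (3) fails, and (1) and (2) exclude each other.
\end{example}

\begin{example}
The bound $n\le4$ is sharp. We use an isotropic 3-form, as in the flat nearly K\"ahler manifolds of \cite{CS}. On classical $\C^5$ let $e_j=\extd x^j$ and $s(e_1,e_3)=s(e_2,e_4)=s(e_5,e_5)=1$, with the other independent entries zero. Let $H$ be the constant alternating form given by the determinant of the $e_1,e_2,e_5$ components. Let $u$ be the linear 1-form with $D_\xi u=\xi$. Take $J=J_0+J_1$, where
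\[ J_0={\rm diag}(\tfrac12,\tfrac12,-\tfrac12,-\tfrac12,0),\qquad s(J_1\omega,\eta)=H(u,\omega,\eta).\]
Then $D\pi=H\ne0$. The map $J_1$ is strictly triangular in the order $e_1,e_2,e_5,e_3,e_4$. So $b$ is invertible and $J_1\cdot H=0$, while $J_0\cdot H=H$. Thus (3) holds.
\end{example}

In two dimensions we can drop every restriction on the data. Let $A$ be generated by $r^{\pm1},t$ with $[r,t]=\lambda r$, $\lambda\ne0$, and take $\alpha=1$. This is a Noetherian domain with centre $\C$. Here $\extd e_1=0$ and $\extd e_2=\Vol=e_1e_2$. As in \cite{MW} write
\[ e_j\perp e_k=b_{jk},\qquad\delta e_j=a_j,\qquad\delta\Vol=b_1e_1+b_2e_2,\qquad g^{jk}=(e_j,e_k),\]
with $a_j,b_j\in A$ and $b_{jk},g^{jk}\in\C$. Put $s_{jk}=\frac12(b_{jk}+b_{kj})$, now with no invertibility assumed of $b$ or $s$. Since $e_j\perp_R\extd a=\extd a\perp e_j+[a,a_j]$, we have $g^{jk}=s_{jk}$ for all $j,k$ exactly when the $a_j$ are constants.

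\begin{proposition}\label{alpha2}
The connection of an arbitrary Koszul pair on this calculus is a QLC if and only if $b_1+a_2=b_{12}$, $b_2-a_1=-b_{11}$, and either $(g^{jk})=s$, or
\[ s_{11}=0,\qquad(g^{jk})=\begin{pmatrix}0&(2\kappa-1)s_{12}\\s_{12}&\kappa s_{22}\end{pmatrix}\quad\text{for some }\kappa\in\C.\]
\end{proposition}
\begin{proof}
The 4-term relation gives $e_j\perp\Vol=b_{j1}e_2-b_{j2}e_1$ and $\Vol\perp e_j=b_{1j}e_2-b_{2j}e_1$. Put $2u=(b_1+a_2-b_{12})e_1+(b_2-a_1+b_{11})e_2$. Then (\ref{kos}) gives
\begin{align*}
\nabla_{e_1}e_1&=0,&\nabla_{e_2}e_1&=-u-s_{12}e_1+s_{11}e_2,\\
\nabla_{e_1}e_2&=u,&\nabla_{e_2}e_2&=-s_{22}e_1+s_{12}e_2.
\end{align*}
Let $\nabla$ be a QLC. By Theorem~\ref{obs} we have (\ref{four1}), and its cases $(e_1,e_1,e_2)$ and $(e_2,e_2,e_1)$ give $i\Vol=e_1\tens e_2-e_2\tens e_1$. So $\sigma$ is the flip and the coefficients $u_j$ of $u$ are constant. Metric compatibility now says that the matrices $\nabla_{e_1},\nabla_{e_2}$ are skew for $(\ ,\ )$. Their traces $u_2$ and $-u_1$ must vanish, so $u=0$.

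It remains to decide when $\nabla$ is a QLC given $u=0$. With $|g|=\det(g^{jk})$,
\[ \nabla e_j=|g|^{-1}(g^{11}e_2-g^{12}e_1)\tens\nabla_{e_2}e_j ,\]
so the torsion vanishes if and only if
\[ g^{11}s_{12}=g^{12}s_{11},\qquad g^{11}s_{22}-g^{12}s_{12}=|g|.\]
This requires $s\ne0$. The traceless matrix $\nabla_{e_2}$ is skew for $\eps$. It is skew for a symmetric form exactly when that form is proportional to $s$. So metric compatibility means $g^{jk}=\kappa s_{jk}+p\eps_{jk}$ for some $\kappa,p$, and the first torsion equation becomes $ps_{11}=0$. If $p=0$, the second says $\kappa=1$. If $s_{11}=0$, it says $g^{21}=s_{12}$, which gives the displayed matrix.
\end{proof}

Theorem~3.3(3) of \cite{MW} assumes among other things that $g^{12}=s_{12}$ and $g^{22}=s_{22}$. The second family then reduces to the first, and we recover that result.

\begin{example}[The pair in Theorem~\ref{main}(iii) must be balanced]\label{unbal}
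Take
\[ b_{jk}=\delta_{jk},\qquad a_1=-\frac t\lambda,\qquad a_2=-\frac1{\lambda r},\qquad b_1=-a_2,\qquad b_2=a_1-1.\]
Since $[a_j,\ ]=\del_j$, we find $\perp_R=0$ in both degrees. So $\delta$ is a right module map and $g^{jk}=\frac12\delta_{jk}$. Moreover $\delta^2\Vol=a_1b_1+a_2b_2=-[a_1,a_2]-a_2=0$, and hence $\delta^2=0$. The connection is
\[ \nabla e_1=2e_2\tens e_2,\qquad\nabla e_2=-2e_2\tens e_1.\]
It is wedge compatible and $\sigma$ is the flip, but $T(e_2)=-\Vol$.

This also shows that the conditions on $g^{jk}$ in \cite[Prop.~3.2(4),(5)]{MW} do not follow from tensoriality of $\delta^2$. They have to be read as hypotheses. The discrepancy arises in the formula for $\cj_\Vol(e_2)$ in that proof, where $r^{-1}[t,b_i]$ should be $r[t,b_i]$.
\end{example}

\section{The standard calculus on the bicrossproduct model}\label{secbeta}

We keep the two-dimensional algebra $A$ and take the calculus whose nonzero relations are $[r,\extd t]=\lambda\extd r$ and $[t,\extd t]=\lambda\extd t$. It is inner with $\theta=-\extd t/\lambda$. The central basis $e_1=\extd r$, $e_2=r\extd t-t\extd r$ obeys
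\[ e_1^2=0,\qquad e_1e_2=-e_2e_1=\Vol,\qquad e_2^2=-\lambda\Vol,\]
see \cite[\S4]{MW}. The next result assumes nothing about $\delta^2$, flatness of the extension or the classical limit.

\begin{theorem}\label{beta}
A metric on this calculus has a QLC coming from a regular cleft central extension if and only if
\[ (g^{jk})=c\begin{pmatrix}0&1\\-1&-\lambda\end{pmatrix},\qquad c\ne0.\]
In that case it has one given by the Koszul formula. None of these metrics is quantum symmetric, so no such extension gives the QLC of \cite{BegMa}.
\end{theorem}
\begin{proof}
Theorem~\ref{obs} shows that (\ref{four1}) is necessary, and we solve it as in \cite[Lem.~4.1]{MW}. Put $l_j=e_j\perp_0\Vol$ and $m_j=\Vol\perp_0e_j$. The index triples $112$, $211$, $122$, $212$, $221$, $222$ give, in order,
\begin{align*}
l_1&=g^{11}e_2-g^{12}e_1,&m_1&=g^{11}e_2-g^{21}e_1,\\
m_2-\lambda l_1&=g^{12}e_2-g^{22}e_1,&l_2-m_2&=(g^{21}-g^{12})e_2,\\
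-\lambda m_1-l_2&=g^{22}e_1-g^{21}e_2,&\lambda(l_2+m_2)&=0.
\end{align*}
The triples $111$ and $121$ add nothing. The third, fourth and fifth equations sum to $\lambda(l_1+m_1)=0$, so $g^{11}=0$ and $g^{21}=-g^{12}$. The sixth then gives $g^{22}=-\lambda g^{12}$.

Conversely, for this metric put $i\Vol=e_1\tens e_2-e_2\tens e_1+\lambda e_1\tens e_1$ and $\sigma=\id-i\wedge$. Then (\ref{idef}) gives $m_j=-l_j=ce_j$, which solves the six equations. Also $\wedge i=2$, so (\ref{refl}) holds. Thus $\nabla^\theta$ is a QLC, and it is a Koszul connection by Proposition~\ref{inner}. Finally $g=-c^{-1}i\Vol$, so $\wedge g\ne0$.
\end{proof}

In \cite[Thm~4.4(4)]{MW} the condition appears as $g^{22}=-\lambda g^{12}/2$. That proof uses $\sigma(e_1\tens e_2)=e_2\tens e_1$. However, its connection has $\nabla e_1=-r^{-1}e_1\tens e_1$, and the rule $\sigma(e_1\tens\extd a)=\extd a\tens e_1+[a,\nabla e_1]$ gives
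\[ \sigma(e_1\tens e_2)=e_2\tens e_1-\lambda e_1\tens e_1 .\]
The extra term accounts for the factor of 2. The QLC in Theorem~\ref{beta} is the inner connection of \cite[Ex.~4.10]{MW}, which is therefore fully metric compatible.

\section{Conclusions and discussion}

For quantum symmetric metrics and connections that extend to a quadratic exterior algebra, and subject to (F), the Koszul formula reaches exactly those QLCs whose braiding fixes $\ker\wedge$. Such a braiding is automatically an involutive solution of the braid relation, and the codifferential can always be taken to be the divergence. Tensoriality of $\delta^2$ does not by itself make a Koszul connection Levi-Civita. For balanced pairs it gives the linear equation $\nabla-\nabla^*=i\extd$, and the remaining hypotheses of Theorem~\ref{main} turn this into the two Levi-Civita conditions. The obstruction (\ref{cleft}) is common to all regular cleft central extensions, so a treatment of the $q$-sphere or of the geometry in \cite{BegMa} has to leave that class.

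Some points remain open. We do not know whether (F) can be removed from Theorem~\ref{obs}(2). For connections that are not wedge compatible we have an exact criterion only on inner calculi. Finally, we have proved that the square of the divergence is a bimodule map, but not that it vanishes, as it does classically.

\begin{thebibliography}{99}

\bibitem{Asc} P. Aschieri, Cartan structure equations and Levi-Civita connection in braided geometry, arXiv:2006.02761.

\bibitem{BegMa} E.J. Beggs and S. Majid, Gravity induced from quantum spacetime, Class. Quantum Grav. 31 (2014) 035020, arXiv:1305.2403.

\bibitem{BM} E.J. Beggs and S. Majid, \emph{Quantum Riemannian Geometry}, Grundlehren der mathematischen Wissenschaften 355, Springer, 2020.

\bibitem{BGL} J. Bhowmick, D. Goswami and G. Landi, On the Koszul formula in noncommutative geometry, arXiv:1910.09306.

\bibitem{CDOR} A. Carotenuto, A. Del Donno, R. \'O Buachalla and J. Razzaq, Covariant bimodule connections and noncommutative geometric Yang--Baxter solutions, arXiv:2512.23579.

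\bibitem{CS} V. Cort\'es and L. Sch\"afer, Flat nearly K\"ahler manifolds, Ann. Global Anal. Geom. 32 (2007) 379--389.

\bibitem{DVM} M. Dubois-Violette and P.W. Michor, Connections on central bimodules in noncommutative differential geometry, J. Geom. Phys. 20 (1996) 218--232.

\bibitem{Kos} J.-L. Koszul, Crochet de Schouten--Nijenhuis et cohomologie, Ast\'erisque, hors s\'erie (1985) 257--271.

\bibitem{Ma:gra} S. Majid, Noncommutative Riemannian geometry on graphs, J. Geom. Phys. 69 (2013) 74--93.

\bibitem{Ma:rec} S. Majid, Reconstruction and quantization of Riemannian structures, arXiv:1307.2778.

\bibitem{MaTao} S. Majid and W.-Q. Tao, Cosmological constant from quantum spacetime, arXiv:1412.2285.

\bibitem{MW} S. Majid and L. Williams, Quantum Koszul formula on quantum spacetime, arXiv:1707.01481.

\bibitem{MR} B. Mesland and A. Rennie, Existence and uniqueness of the Levi-Civita connection on noncommutative differential forms, arXiv:2403.13735.

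\bibitem{Mou} J. Mourad, Linear connections in non-commutative geometry, Class. Quantum Grav. 12 (1995) 965--974.

\bibitem{Web} T. Weber, Braided Cartan calculi and submanifold algebras, J. Geom. Phys. 150 (2020) 103612.

\end{thebibliography}

\end{document}
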